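# Perl-Compatible Regular Expressions Capture P: The Expressive Power of Backtracking Regex Dialects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uezato proved that regular expressions with backreferences and lookaheads define exactly the languages in NLOG. His semantics lets a loop iterate without consuming input and lets the search re-enter a finished lookahead. Common engines allow neither, and several of them add recursion or stacks. We determine the expressive power of four dialects under backtracking semantics.

Perl-compatible expressions capture P, and their membership problem is EXPTIME-complete. Consequently, and without any complexity assumption, for every $k$ there is a fixed expression that no algorithm matches in time $O(n^k)$. The .NET dialect captures NLOG without balancing groups. With them, it captures the polynomial hierarchy restricted to guesses of linear length. JavaScript expressions capture a first-order logic with forward reachability. This logic lies strictly inside NLOG and cannot define $\{a^nb^n\}$, balanced parentheses or palindromes.

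## 1 Introduction

A backreference repeats text that was captured earlier: $(\Sigma^*)_x\backslash x$ describes the squares $ww$. A lookaround inspects the text after or before the current position without consuming it. The following is known about these features.

1. Backreferences alone stay within NLOG, nondeterministic logarithmic space [18]. Their membership problem is NP-complete [1].
2. Chida and Terauchi formalized backreferences with lookaheads [3]. Uezato showed that this calculus, REWBLk, captures NLOG and has a PSPACE-complete membership problem [19].
3. Deng, Barrière and Pit-Claudel transferred PSPACE-completeness to the semantics of JavaScript [5].

As Uezato points out, REWBLk is an idealization of what engines do. This leaves two questions:

(i) Which languages do the expressions of a backtracking engine define?

(ii) How fast can any algorithm match them?

We study formal models of four dialects and prove the following.

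**(I)** Perl-compatible expressions capture P. Their membership problem is EXPTIME-complete. For fixed expressions with $k$ groups, the worst-case matching time is $n^{\Theta(k)}$, unconditionally.

**(II)** .NET expressions without balancing groups capture NLOG.

**(III)** JavaScript expressions capture a logic $\mathrm{FC}^{\nearrow}$ that is strictly weaker than NLOG.

**(IV)** .NET expressions with balancing groups capture $\mathbf{PH}_{\mathrm{lin}}$, the polynomial hierarchy with guesses of linear length.

| Dialect | Distinguishing feature | Language class | Hardest fixed expressions |
|---|---|---|---|
| REWBLk | idealized semantics | NLOG [19] | NLOG-complete |
| ES (JavaScript) | iterations reset captures | $\mathrm{FC}^{\nearrow}\subsetneq$ NLOG (III) | NLOG-complete |
| NET⁰ | iterations keep captures | NLOG (II) | NLOG-complete |
| PCRE (Perl, PCRE2) | recursion | P (I) | P-complete |
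| NET | capture stacks | $\mathbf{PH}_{\mathrm{lin}}$ (IV) | complete for any given level of PH |

### 1.1 Difficulties Caused by Backtracking Semantics

The simulation in [19] iterates a lookahead that guesses the next configuration of a machine. Engines obstruct such simulations in three ways.

**(A)** An iteration that consumes nothing ends the loop. A loop therefore has at most $n+1$ iterations.

**(B)** A lookaround commits to its first match. Its guesses cannot be revised, and an upper bound must account for the order of the search.

**(C)** A recursive call discards its captures when it returns. Re-entering a procedure at the position of its current call is an error.

**Our idea: tests that start at the left end.** We store positions as suffixes of the input and compile logical formulas into assertions evaluated at position 0. The remaining work is placed inside each lookaround, so commitment is harmless. Recursion then evaluates a computation table. Without recursion, a loop can still make revisable choices through the lengths of its iterations, and constantly many nested loops suffice for NLOG. For the upper bounds, we describe the first successful outcome of an expression by two reachability queries per loop.

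**Structure of the paper.** Section 2 reviews related work, and Section 3 defines the dialects. Section 4 develops the tests. Sections 5 to 8 prove (I) to (IV), and Section 9 lists what remains open.

## 2 Related Work

The closest results are [19] and [5]. The first characterizes an idealized calculus. The second treats a real dialect, but concerns the membership problem, in which the expression is part of the input. We know of no earlier exact characterization of the languages of the dialects above. The recent polynomial lower bounds for matching with backreferences [14, 16] depend on hypotheses such as SETH.

Several ingredients are borrowed.

- Ordered lists of outcomes are a standard semantics for backtracking [17].
- The connection between P and recursion over logarithmic storage goes back to Cook [4] and to Chandra, Kozen and Stockmeyer [2].
- Our use of transitive closure follows Immerman [11]. As in [19], negation in NLOG is handled by the Immerman–Szelepcsényi theorem [12, 13].
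- Splitting a long path into constantly many levels is Nepomnjaščiĭ's idea [15].
- Freydenberger and Peterfreund [7] used the Feferman–Vaught method [6] to show that their logic FC cannot define $\{a^nb^n\}$. We extend that argument to loops and to words whose two parts share letters.

Three devices are folklore among regex programmers: marking a position by capturing the remaining text, simulating long lookbehinds by recursion, and using balancing groups as stacks.

## 3 Preliminaries: Four Dialects

### 3.1 Syntax

Expressions over a finite alphabet $\Sigma$ are given by

$$
\begin{aligned}
E::={}&\sigma\mid\epsilon\mid E+E\mid EE\mid E^*\mid E^{*?}\mid (E)_x\mid\backslash x\\
\mid{}&{?}(E)\mid{!}(E)\mid{?_<}(E)\mid{!_<}(E)\mid\mathsf{call}\,f\mid\mathsf{pop}_x .
\end{aligned}
$$

The two stars are the greedy and the lazy loop. The second line contains positive and negative lookaheads, positive and negative lookbehinds, calls and stack pops. An expression includes a definition $f:=E_f$ for each of its finitely many procedures.

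We also write $\Sigma$ for the sum of all letters, and put $\mathsf{beg}={!_<}(\Sigma)$ and $\mathsf{end}={!}(\Sigma)$. A subexpression is *backward* if the nearest lookaround properly containing it is a lookbehind. Otherwise it is *forward*.

### 3.2 Semantics

Fix an input $w$ of length $n$. Its positions are $0,\dots,n$.

A *configuration* $c=(p,\Lambda)$ consists of a position $p=\mathrm{pos}(c)$ and an environment $\Lambda$. The environment assigns to each variable an interval of $w$, whose content is the variable's *value*. It assigns to each procedure the position of its innermost active call, or *none*. Initially $p=0$, every interval is $[0,0)$, and no procedure is active.

A *result* is a finite list of distinct configurations, called *outcomes*, in the order in which the search finds them. Repetitions are omitted because a rejected outcome would be rejected again. A result is *closed* if the search ends after these outcomes, and *open* if it then diverges or aborts. Angle brackets denote closed results, and $\bot$ is the empty open result.

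We use three operations.

- $r\oplus r'$ is $r$ if $r$ is open. Otherwise it is $r$ followed by the new outcomes of $r'$, and it is closed exactly when $r'$ is.
- If $r$ lists $c_1,\dots,c_m$, then $r\triangleright g=g(c_1)\oplus\dots\oplus g(c_m)\oplus e$. Here $e=\langle\rangle$ if $r$ is closed, and $e=\bot$ otherwise.
- $\mathrm{first}(r)=\langle c_1\rangle$ if $r$ starts with $c_1$. If $r$ has no outcome, $\mathrm{first}(r)=r$.

**Basic constructs.** We put $[\![\epsilon]\!]c=\langle c\rangle$. A letter or backreference moves over the required text in its own direction, and returns $\langle\rangle$ if that text is absent. Further,

$$
[\![E+F]\!]c=[\![E]\!]c\oplus[\![F]\!]c,\qquad [\![EF]\!]c=[\![E]\!]c\triangleright[\![F]\!].
$$

In a backward concatenation, $F$ is evaluated before $E$. A group $(E)_x$ updates each outcome $c'$ of $E$ by assigning to $x$ the interval between $\mathrm{pos}(c)$ and $\mathrm{pos}(c')$.

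**Lookarounds.** A positive lookaround returns $\mathrm{first}([\![E]\!]c)$ with the position reset to $\mathrm{pos}(c)$. A negative lookaround returns $\langle\rangle$ if $[\![E]\!]c$ has an outcome, $\langle c\rangle$ if it is $\langle\rangle$, and $\bot$ if it is $\bot$.

**Loops.** A loop $S$ with body $E$ returns $\mathrm{more}(c)\oplus\langle c\rangle$ if it is greedy and $\langle c\rangle\oplus\mathrm{more}(c)$ if it is lazy. Here

$$
\mathrm{more}(c)=[\![E]\!]c^\circ\triangleright g,\qquad g(c')=[\![S]\!]c'\quad\text{if }\mathrm{pos}(c')\ne\mathrm{pos}(c).
$$

There are two ways to complete this definition.

- *Perl loops:* $c^\circ=c$, and an empty iteration leaves the loop, so $g(c')=\langle c'\rangle$ for such an iteration.
- *ECMAScript loops:* $c^\circ$ is $c$ with every variable captured inside $E$ reset to $[0,0)$. An empty iteration fails, so $g(c')=\langle\rangle$.

**Calls.** If $\Lambda(f)=p$, then $[\![\mathsf{call}\,f]\!](p,\Lambda)=\bot$. We call this rule the *guard*. Otherwise the call evaluates $E_f$ at $(p,\Lambda[f\mapsto p])$ and restores $\Lambda$ in every outcome.

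Write $r\sqsubseteq r'$ if $r=r'$, or if $r$ is open and its list is a prefix of the list of $r'$. All operations above are monotone in this order, and the semantics is the least solution of the equations. Without calls, induction on the expression and on the number of letters ahead shows that every result is closed.

Finally, $w\in L(E)$ if $E\,\mathsf{end}$ has an outcome from the initial configuration.

### 3.3 The Dialects

- **ES** has ECMAScript loops and all lookarounds, but no calls or pops.
- **NET⁰** is the same with Perl loops.
- **PCRE** has Perl loops, lookaheads and calls, but no pops. Its lookbehinds have fixed length: their bodies are $\Sigma^\ell$ or ${?}(F)\Sigma^\ell$.
- **NET** extends NET⁰ by giving each variable a stack of intervals, initially empty. A group pushes, and a backreference reads the top, or $\epsilon$ if there is none. The instruction $\mathsf{pop}_x$ removes the top and fails on an empty stack.

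We use these names for the language classes as well.

**Remark.** Our theorems concern these models. They do not account for resource limits or implementation defects. As in [19], unset variables have the value $\epsilon$. Engines in which such references fail can obtain this behaviour with a conditional backreference. Our constructions for ES, NET⁰ and PCRE use only one capturing group per variable, as ordinary regex syntax requires.

## 4 Programming with Assertions

Throughout this section $n\ge1$. A variable *holds the position* $i$ if its value is the suffix $w[i..n)$. Define

$$
\begin{aligned}
\mathrm{At}(x)&={?}(\backslash x\ \mathsf{end}),\\
\mathrm{Set}(x)&={?}\bigl((\Sigma^*)_x\ \mathsf{end}\bigr),\\
\mathrm{Copy}(x\leftarrow y)&={?}\bigl(\Sigma^*\,\mathrm{At}(y)\,\mathrm{Set}(x)\bigr).
\end{aligned}
$$

Thus $\mathrm{Set}(x)$ stores the current position, and $\mathrm{At}(x)$ succeeds exactly at the position held by $x$. At position 0, $\mathrm{Copy}$ performs an assignment. We apply it to tuples componentwise.

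A *position variable* is one that is captured only by $\mathrm{Set}$. It always holds a position, and initially it holds $n$. A configuration is *admissible* if every active procedure is recorded at position 0.

### 4.1 Returning to the Left End

We need an assertion $\mathrm{Home}(T)$ that evaluates $T$ at position 0, wherever it is invoked. In ES, NET⁰ and NET, take

$$
\mathrm{Home}(T)={?_<}\bigl({?}(T)\ \mathsf{beg}\ \Sigma^*\bigr).
$$

In PCRE, take a fresh procedure $f$ and put

$$
f:=\mathsf{beg}\,T+{?_<}\bigl({?}(\mathsf{call}\,f)\,\Sigma\bigr),\qquad
\mathrm{Home}(T)={?}\bigl(\Sigma^*\,\mathsf{end}\ \mathsf{call}\,f\bigr). \tag{1}
$$

**Lemma 1.** Let $(p,\Lambda)$ be admissible. Suppose that $T$ has a closed result with at most one outcome when started at $(0,\Lambda)$, or at $(0,\Lambda[f\mapsto0])$ in PCRE. Then $\mathrm{Home}(T)$ at $(p,\Lambda)$ has a closed result, which has an outcome exactly when $T$ does. That outcome is at position $p$. Its environment is $\Lambda$ in PCRE and is the environment produced by $T$ in the other dialects.

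*Proof.* The body of the first definition is evaluated from right to left. The loop moves left, $\mathsf{beg}$ retains only position 0, and $T$ runs there.

In (1), the first call is made at $n$. It passes the guard because $\Lambda(f)$ is 0 or none. At a position $q>0$, the first alternative of $f$ fails and the second calls $f$ at $q-1$. This passes the guard because $f$ was just recorded at $q$. At position 0, the first alternative runs $T$ and the second fails. Returning through the calls and lookarounds restores $\Lambda$ and $p$. ∎

The walk to the right end in (1) overcomes obstacle (C). Even if $T$ invokes $f$ again, the new call is at $n$ while the current one is at 0.

### 4.2 Tests

Let $\varphi(\bar x)$ be a predicate of $w$ and of positions $\bar x$. A *test* for $\varphi$ is an expression $T_\varphi$ with the following behaviour at every admissible configuration at position 0.

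- If $\varphi$ is false, the result is $\langle\rangle$.
- If $\varphi$ is true, the result is closed and has one outcome. It is at position 0 and changes only *local* variables, which are disjoint from $\bar x$.

When combining tests, we rename local variables and procedures apart.

**Lemma 2.** In ES, NET⁰ and PCRE, the order and letter predicates have tests. Predicates with tests are closed under Boolean operations and quantification over positions. In NET⁰, a successful test for $\exists\bar y\,\varphi$ leaves a witness in $\bar y$.

*Proof.* For a constant $j\ge 0$, use the following expressions.

| Predicate | Test |
|---|---|
| $x=0$ | $\mathrm{At}(x)$ |
| $x=n-j$ | ${?}(\Sigma^*\,\mathrm{At}(x)\,\Sigma^j\,\mathsf{end})$ |
| $y=x+j$ | ${?}(\Sigma^*\,\mathrm{At}(x)\,\Sigma^j\,\mathrm{At}(y))$ |
| $x<y$ | ${?}(\Sigma^*\,\mathrm{At}(x)\,\Sigma\Sigma^*\,\mathrm{At}(y))$ |
| $w[x]=\sigma$ | ${?}(\Sigma^*\,\mathrm{At}(x)\,\sigma)$ |
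| $\neg\varphi$ | ${!}(T_\varphi)$ |
| $\varphi\wedge\psi$ | $T_\varphi T_\psi$ |
| $\exists y\,\varphi$ | ${?}(\Sigma^*\,\mathrm{Set}(y)\,\mathrm{Home}(T_\varphi))$ |

Only the last row needs comment. Its loop offers every position for $y$. By Lemma 1, exactly the witnesses survive, and the lookahead commits only after $\varphi$ has been checked. In NET⁰ the surrounding positive lookarounds retain the captures, including those of nested existential quantifiers. ∎

Note that $T_\varphi T_\psi$ evaluates $T_\psi$ only when $\varphi$ holds.

Suppose an assertion $T$ decides a language $L$ on all inputs of length at least $n_0\ge1$. Then $L$ is defined by the sum of ${?}(\Sigma^{n_0})\,T\,\Sigma^*$ and the shorter words of $L$. We may therefore ignore short inputs from now on.

## 5 Perl-Compatible Expressions and Polynomial Time

### 5.1 Evaluating a Computation Table

Let $M$ be a deterministic one-tape Turing machine. We assume that it starts on a left end marker and never moves to its left. It accepts by returning to the marker and remaining there in a designated state.

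**Lemma 3.** For every $k\ge1$ there is a PCRE expression $E_{M,k}$ with $O(k)$ variables and procedures such that, for all $w$ of length $n\ge n_0(M)$,

$$
w\in L(E_{M,k})\iff M\text{ accepts }w\text{ in fewer than }(n+1)^k\text{ steps}.
$$

The number of variables and procedures does not depend on $M$. For fixed $M$, the expression is computable in time polynomial in $k$.

*Proof.* Put $N=(n+1)^k$, and read $k$-tuples of positions as the numbers $0,\dots,N-1$ in base $n+1$.

Arrange $N$ tape cells in a cycle. Cell $N-1$ contains the end marker, cells $0,\dots,n-1$ contain $w$, and the others are blank. During $N-1$ steps, the head does not travel around the cycle.

The *content* of a cell is its symbol, together with the state if the head is there. A fixed function $\delta$ determines the next content of a cell from its own content and those of its two neighbours. Number the contents from 0, giving number 0 to the accepting content of the marker cell. Code content $j$ by position $n-j$, which is possible for $n\ge n_0(M)$.

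Let $\mathrm{Cell}(\bar t,\bar p,a)$ say that $a$ codes the content of cell $\bar p$ at time $\bar t$. It is equivalent to

$$
\begin{aligned}
&\bigl(\bar t=0\wedge\mathrm{Init}(\bar p,a)\bigr)\ \vee\\
&\Bigl(\bar t\ne0\wedge\exists a_0a_1a_2\,\bigl[\delta(a_0,a_1,a_2)=a\ \wedge\ \neg\exists\bar t'\bar p'a'\,(\mathrm{Arg}\wedge\neg\mathrm{Cell}(\bar t',\bar p',a'))\bigr]\Bigr).
\end{aligned} \tag{2}
$$

Here $\mathrm{Init}$ describes the initial tape, and

$$
\mathrm{Arg}\ \equiv\ \bar t'+1=\bar t\ \wedge\ \bigvee_{i=0}^2\bigl(\bar p'=(\bar p+i-1)\bmod N\ \wedge\ a'=a_i\bigr).
$$

The formulas for $\mathrm{Init}$, $\delta$ and $\mathrm{Arg}$ are Boolean combinations of the atoms in Lemma 2. For fixed $M$, they have size $O(k^2)$.

Compile (2) into an expression $T$ by Lemma 2. Define $f$ from $T$ as in (1), and write $C={?}(\Sigma^*\,\mathsf{end}\ \mathsf{call}\,f)$. In $T$, implement the single occurrence of $\neg\mathrm{Cell}(\bar t',\bar p',a')$ by

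$$
{!}\bigl(\mathrm{Copy}(\bar t\leftarrow\bar t')\ \mathrm{Copy}(\bar p\leftarrow\bar p')\ \mathrm{Copy}(a\leftarrow a')\ C\bigr). \tag{3}
$$

We show by induction on the number held by $\bar t$ that $C$ tests $\mathrm{Cell}(\bar t,\bar p,a)$.

Outside (3), the variables $\bar t,\bar p,a$ are never changed. Expression (3) is reached only after $\mathrm{Arg}$ succeeds, so its call has a smaller time argument. By induction, that call has a closed result with the correct truth value. The negative lookahead then undoes the three assignments. Thus (3) behaves as a test whenever it is evaluated. The proof of Lemma 2 now shows that $T$ evaluates (2) correctly, and Lemma 1 gives the claim for $C$.

Initially every position variable holds $n$. Hence $\bar t=\bar p=N-1$, and $a$ codes the accepting content. We may take $E_{M,k}={?}(\Sigma^{n_0})\,C\,\Sigma^*$. It has $4k+5$ variables and $2k+5$ procedures. ∎

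### 5.2 Computing the Search Order

**Lemma 4.** For a PCRE expression $E$ with $k$ variables and procedures, membership is decidable in time $|E|^{O(1)}(n+2)^{O(k+1)}$.

*Proof.* There are at most $B=(n+2)^{2k+1}$ configurations. Keep a table with one result for each pair of a subexpression and a configuration. Start with $\bot$ everywhere and repeatedly apply the semantic equations.

By monotonicity, an entry changes only by acquiring outcomes or becoming closed. Each entry therefore changes at most $B+1$ times. The least solution is reached after $O(|E|B^2)$ rounds, each taking time polynomial in $|E|$, $B$ and $n$. ∎

This algorithm also handles expressions whose search diverges.

**Theorem 5.** $\mathrm{PCRE}=\mathbf P$, and the membership problem of PCRE is EXPTIME-complete.

*Proof.* Lemma 4 gives both upper bounds. Every language in P is decided by a machine as above in fewer than $(n+1)^k$ steps, for some $k$ and all long inputs. Lemma 3 therefore gives $\mathbf P\subseteq\mathrm{PCRE}$.

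If $M$ runs in time $2^{q(n)}$ for a polynomial $q$, map $w$ to $(E_{M,q(|w|)+1},w)$. Apart from finitely many short inputs, this is a polynomial-time reduction from $L(M)$ to membership. ∎

**Corollary 6.** For every $k\ge1$, there is a fixed PCRE expression with $O(k)$ variables and procedures whose language cannot be decided in time $O(n^k)$.

*Proof.* By the time hierarchy theorem [10], some language is decidable on one tape in time $n^{O(k)}$ but not on any multitape machine in time $O(n^k)$. Apply Lemma 3. ∎

Changing the constant gives the same statement for any machine model polynomially related to Turing machines. Together with Lemma 4, this proves (I).

## 6 Loops with Persistent Captures and NLOG

### 6.1 Reachability with Loops That Must Advance

Let $F(\bar s,h,h',\bar y)$ be a predicate, possibly with further parameters. Call it *functional* if the other arguments admit at most one $\bar y$. Define $\mathrm{Sweep}_F(\bar a,\bar b)$ to mean that there are sequences

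$$
0=h_0<h_1<\dots<h_m=n,\qquad \bar a=\bar s_0,\bar s_1,\dots,\bar s_m=\bar b
$$

with $F(\bar s_{i-1},h_{i-1},h_i,\bar s_i)$ for all $i$.

**Lemma 7.** If a functional predicate $F$ has a NET⁰ test, then so does $\mathrm{Sweep}_F$.

*Proof.* Let $U$ be the test from Lemma 2 for

$$
\exists\bar y\,\bigl[(h=0\wedge F(\bar a,h,h',\bar y))\vee(h\ne0\wedge F(\bar s,h,h',\bar y))\bigr].
$$

Use the expression

$$
{?}\Bigl(\bigl(\mathrm{Set}(h)\ \Sigma\Sigma^*\ \mathrm{Set}(h')\ \mathrm{Home}(U\ \mathrm{Copy}(\bar s\leftarrow\bar y))\bigr)^*\ \mathsf{end}\ \mathrm{Home}(T_{\bar s=\bar b})\Bigr).
$$

An iteration starting at $h$ offers every $h'>h$, and backtracking can revise this choice. For each choice, $U$ finds the unique next state, if there is one, and the copy stores it in $\bar s$. Uniqueness ensures that commitment inside $U$ loses nothing.

Every iteration consumes a letter. Since $n\ge1$, at least one iteration precedes $\mathsf{end}$. The outcomes reaching $\mathsf{end}$ thus represent exactly the required sequences, and the last assertion checks their final state. ∎

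**Lemma 8.** Let $R$ be a relation on $k$-tuples of positions with a NET⁰ test. There is a relation $R'\subseteq R^*$ with a NET⁰ test that, for all sufficiently large $n$, contains every pair joined by an $R$-path of length at most $\lceil\sqrt n\rceil$.

*Proof.* First, $y=2x$ has a test. Sweep from state 0 with steps $h'=h+1$, adding 2 to the state when $h<x$ and leaving it unchanged otherwise. The final state is $2x$ if $2x\le n$. Otherwise there is no complete sweep.

Next, use states $(\bar x,\bar z)$ and let the length of an iteration select a command.

| $h'-h$ | Command |
|---|---|
| $1$ | do nothing |
| $2$ | require $R(\bar x,\bar z)$ and move to $(\bar z,\bar0)$ |
| $2i+1$, for $1\le i\le k$ | double $z_i$ |
| $2i+2$, for $1\le i\le k$ | increment $z_i$ |

Other lengths, and commands producing a number above $n$, have no next state. This defines a functional predicate with a test. Let $R'(\bar a,\bar b)$ say that it sweeps from $(\bar a,\bar0)$ to $(\bar b,\bar0)$. By Lemma 7, $R'$ has a test.

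The first component changes only along $R$, so $R'\subseteq R^*$. Conversely, we can follow an edge by building its target in binary and then issuing command 2. This consumes $O(k^2\log n)$ letters. For large $n$, the input has room for $\lceil\sqrt n\rceil$ edges, and command 1 consumes the remainder. ∎

**Proposition 9.** $\mathbf{NLOG}\subseteq\mathrm{NET}^0$.

*Proof.* Every language in NLOG is accepted by a two-way nondeterministic multihead automaton [8]. On long inputs, a configuration of the automaton can be coded by a fixed number $k$ of positions. Use one for the state and two for each head, to accommodate end markers. The initial configuration, the accepting configurations and the step relation $R$ are first-order definable from order and letters. They have tests by Lemma 2.

Apply Lemma 8 successively $2k+1$ times. The resulting relation is contained in $R^*$ and covers all paths of length at most $n^{k+1/2}$. For large $n$, this exceeds the number $(n+1)^k$ of tuples. The relation is therefore $R^*$, and Lemma 2 gives a test for acceptance. ∎

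### 6.2 Describing the First Outcome

The next lemma serves both NET⁰ and ES. Let $\mathrm{Eq}(i,j,k,l)$ say that $i\le j$, $k\le l$ and $w[i..j)=w[k..l)$. The *forward closure* of $\varphi(h,h')$ holds of $(a,b)$ if there are

$$
a=h_0<\dots<h_m=b,\qquad m\ge0,
$$

with $\varphi(h_{i-1},h_i)$ for all $i$. Closures may have additional parameters.

A configuration of a fixed NET⁰ or ES expression is a tuple of positions. For a predicate $K$ on configurations, possibly with parameters, let $\mathrm{First}_{E,K}(c,c')$ say that $c'$ is the first outcome of $[\![E]\!]c$ satisfying $K$. Put $\mathrm{Some}_{E,K}(c)\equiv\exists c'\,\mathrm{First}_{E,K}(c,c')$.

**Lemma 10.** Let $\mathcal C$ be a class of predicates that contains order, letters and $\mathrm{Eq}$ and is closed under first-order operations. Assume one of the following:

(a) $E$ is in NET⁰, and $\mathcal C$ is closed under transitive closure on tuples;

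(b) $E$ is in ES, and $\mathcal C$ is closed under forward closure.

Then $\mathrm{First}_{E,K}\in\mathcal C$ for every $K\in\mathcal C$. In particular, $L(E)\in\mathcal C$.

*Proof.* We use induction on subexpressions, simultaneously for all $K$. All results are closed.

Letters, $\epsilon$ and backreferences are described directly by the atomic predicates. For a sum, take the first $K$-outcome of the left operand if there is one, and otherwise that of the right operand. For a forward concatenation,

$$
\mathrm{First}_{EF,K}(c,c')\iff\exists d\,\bigl(\mathrm{First}_{E,\mathrm{Some}_{F,K}}(c,d)\wedge\mathrm{First}_{F,K}(d,c')\bigr).
$$

The backward case is symmetric. For a group, compose $K$ with the update of its variable, using $\mathrm{pos}(c)$ as a parameter. A positive lookaround is described by $\mathrm{First}_{E,\mathrm{true}}$, and a negative one by $\neg\mathrm{Some}_{E,\mathrm{true}}$.

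Now let $S$ be a loop with body $E$. The predicate “$c'$ is an outcome of $[\![E]\!]c$” belongs to $\mathcal C$: choose $K$ to be equality with the parameter $c'$. Define

$$
\mathrm{Step}(c,c')\iff c'\text{ is an outcome of }[\![E]\!]c^\circ\text{ and }\mathrm{pos}(c')\ne\mathrm{pos}(c).
$$

The outcomes of $[\![S]\!]c$ are the configurations $d$ with $\mathrm{Step}^*(c,d)$. For Perl loops, they also include the outcomes of an empty iteration from such a $d$. Hence $\mathrm{Some}_{S,K}$ is first-order definable from $\mathrm{Step}^*$ and predicates in $\mathcal C$.

Call an outcome $c'$ of $[\![E]\!]c^\circ$ *useful* in either of these cases:

- it changes the position and satisfies $\mathrm{Some}_{S,K}$;
- the loop is a Perl loop, the position is unchanged, and $K(c')$ holds.

Let $\mathrm{Next}(c,c')$ say that $c'$ is the first useful outcome. This is an instance of $\mathrm{First}$ for the body $E$, with parameter $\mathrm{pos}(c)$.

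For a greedy loop, let $\mathrm{Stop}(c)$ say that there is no useful outcome. For a lazy loop, let it be $K(c)$. Finally, put

$$
\mathrm{Move}(c,c')\iff\neg\mathrm{Stop}(c)\wedge\mathrm{Next}(c,c')\wedge\mathrm{pos}(c')\ne\mathrm{pos}(c).
$$

Unfolding the loop equation shows that $\mathrm{First}_{S,K}(c,c')$ holds exactly when some $d$ satisfies $\mathrm{Move}^*(c,d)$ and one of

$$
\mathrm{Stop}(d)\wedge K(d)\wedge c'=d,\qquad
\neg\mathrm{Stop}(d)\wedge\mathrm{Next}(d,c')\wedge\mathrm{pos}(c')=\mathrm{pos}(d).
$$

Under (a), both $\mathrm{Step}^*$ and $\mathrm{Move}^*$ are in $\mathcal C$, and we are done.

Under (b), the variables not captured inside $E$ remain constant during the loop. Treat them as parameters. Then $c^\circ$ is determined by $\mathrm{pos}(c)$. Both $\mathrm{Step}$ and $\mathrm{Move}$ therefore have the form $A(c)\wedge R(\mathrm{pos}(c),c')$. Put

$$
H(p,p')\iff\exists d\,\bigl(R(p,d)\wedge A(d)\wedge\mathrm{pos}(d)=p'\bigr).
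$$

A nonempty path from $c$ to $c'$ exists exactly when

$$
A(c)\wedge\exists q\,\bigl(H^*(\mathrm{pos}(c),q)\wedge R(q,c')\bigr).
$$

The relation $H$ moves strictly in the direction of the loop. Thus $H^*$ is a forward closure or the converse of one. This puts first $\mathrm{Step}^*$ and then $\mathrm{Move}^*$ in $\mathcal C$. ∎

**Theorem 11.** $\mathrm{NET}^0=\mathbf{NLOG}$.

*Proof.* Predicates decidable in nondeterministic logarithmic space are closed under conjunction, existential quantification over positions and transitive closure on tuples. They are closed under complement by [12, 13]. Apply Lemma 10(a) and Proposition 9. ∎

## 7 JavaScript Expressions

### 7.1 A Logical Characterization

Let $\mathrm{FC}^{\nearrow}$ be first-order logic over positions, with order, letters, $\mathrm{Eq}$ and arbitrarily nested forward closures. Without closures, this is the positional form of the logic FC [7].

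**Theorem 12.** $\mathrm{ES}=\mathrm{FC}^{\nearrow}\subseteq\mathbf{NLOG}$.

*Proof.* Lemma 10(b) translates expressions into formulas. The closure properties used in Theorem 11 give the inclusion in NLOG.

For the converse translation, extend Lemma 2 by two constructions. A test for $\mathrm{Eq}(i,j,k,l)$ is

$$
{?}\Bigl(\Sigma^*\,\mathrm{At}(i)\,(\Sigma^*)_z\,\mathrm{At}(j)\ \mathrm{Home}\bigl({?}(\Sigma^*\,\mathrm{At}(k)\,\backslash z\,\mathrm{At}(l))\bigr)\Bigr).
$$

A test for the forward closure of $\varphi(h,h')$ at $(a,b)$ is

$$
{?}\Bigl(\Sigma^*\,\mathrm{At}(a)\,\bigl(\mathrm{Set}(h)\,\Sigma\Sigma^*\,\mathrm{Set}(h')\,\mathrm{Home}(T_\varphi)\bigr)^*\,\mathrm{At}(b)\Bigr).
$$

The iterations follow exactly the increasing $\varphi$-edges. Resetting captures affects only $h$, $h'$ and the local variables of $T_\varphi$, so it does not change which iterations succeed. ∎

The class ES contains an NLOG-complete language. Consider words that list a source, a sequence of edges and a target, with vertices named in binary. Ask whether some subsequence of the edges forms a path from the source to the target. This is a forward closure on the positions where edges begin, with $\mathrm{Eq}$ comparing vertex names. It is NLOG-hard already for topologically sorted acyclic graphs [9].

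### 7.2 Languages That JavaScript Cannot Match

**Theorem 13.** Let $L\in\mathrm{ES}$ and $\ell\ge1$. There are maps $\lambda,\rho$ on $\Sigma^*$ with finite ranges such that, for words $u,v$ having no common factor of length $\ell$, whether $uv\in L$ depends only on $\lambda(u)$ and $\rho(v)$.

*Proof.* We consider only such pairs $(u,v)$. Call a position of $uv$ *left* if it is less than $|u|$, and *right* otherwise. Measure right positions from the start of $v$.

Call a predicate *split* if the following holds for every assignment of its variables to the two sides: it is equivalent to a finite disjunction $\bigvee_i A_i\wedge B_i$. Here $A_i$ depends only on $u$ and the left variables, and $B_i$ depends only on $v$ and the right variables. Equivalently, its truth value is determined by a finite-valued summary of each side.

By Theorem 12, it suffices to show that every formula of $\mathrm{FC}^{\nearrow}$ is split.

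*Atoms.* Order and letter predicates are clearly split. For $\mathrm{Eq}$, write its two factors as $xy$ and $x'y'$, where $x,x'$ are their parts in $u$ and $y,y'$ their parts in $v$. Then $xy=x'y'$ holds exactly when some word $z$ satisfies

$$
(x=x'z\wedge zy=y')\quad\text{or}\quad(x'=xz\wedge zy'=y).
$$

Such a $z$ is a factor of both $u$ and $v$, so $|z|<\ell$. This gives the required finite disjunction.

*First-order operations.* For Boolean operations, combine the summaries. For an existential quantifier, distinguish the side of its variable and move the quantifier into the corresponding factors $A_i$ or $B_i$.

*Forward closure.* Suppose both endpoints are left. Then the whole path is left. For each of the finitely many summaries of $v$ and the right parameters, the edge relation on left positions depends only on left data. So does its closure, which is therefore split. Two right endpoints are handled symmetrically.

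A path from left to right consists of a left path, one crossing edge and a right path. The cases already proved apply to these three parts. There is no path from right to left. ∎

**Corollary 14.** No ES expression defines $\{a^nb^n:n\ge0\}$, the balanced words over one pair of parentheses, or the palindromes over $\{a,b\}$. Hence $\mathrm{ES}\subsetneq\mathbf{NLOG}$.

*Proof.* For the first two languages, take $u_i=a^i$, $v_j=b^j$ and $\ell=1$, reading $a,b$ as parentheses in the second case.

For palindromes, take $u_i=(aababb)^i$, $v_j=(bbabaa)^j$ and $\ell=6$. The two periods are not conjugate, so $u_i$ and $v_j$ share no factor of length 6. The reversal of $u_iv_j$ is $u_jv_i$.

In all three cases, $u_iv_j$ belongs to the language exactly when $i=j$. But $\lambda(u_i)=\lambda(u_{i'})$ for some $i\ne i'$, contradicting Theorem 13. All three languages are decidable in logarithmic space. ∎

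## 8 Balancing Groups and the Polynomial Hierarchy

A *machine of depth 0* is a deterministic multitape Turing machine. It receives $w$ and an auxiliary word, and runs in time polynomial in $n=|w|$.

A *machine of depth $d+1$* may also ask questions of the following form in one step:

> Is there $z\in\{0,1\}^{cn}$ such that $M'$ accepts $w$ with auxiliary word $(y,z)$?

Here $y$ is on a query tape, $c$ is a constant, and $M'$ is one of finitely many fixed machines of depth at most $d$.

Let $\mathbf{PH}_{\mathrm{lin}}$ consist of the languages accepted by such machines, of any depth, with empty auxiliary word. Then $\mathbf P\subseteq\mathbf{PH}_{\mathrm{lin}}\subseteq\mathbf{PH}$. The class contains the true quantified Boolean formulas with any fixed number of alternations, since a formula of length $n$ has at most $n$ variables. It therefore contains a complete problem for every level of PH.

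**Theorem 15.** $\mathrm{NET}=\mathbf{PH}_{\mathrm{lin}}$.

*Proof. From expressions to machines.* Fix an expression and regard each lookaround as a single deterministic step. A run is then specified by binary decisions: which alternative to take, and whether to iterate again. Write 0 for the option tried first. By the semantic equations, the first outcome belongs to the lexicographically least successful run.

A run that passes over $\ell$ letters takes $O(\ell+1)$ steps. This follows by induction on the expression, since a loop passing over $\ell$ letters has at most $\ell+1$ iterations. Thus $cn$ bits specify any run, for a constant $c$. Induction on the nesting of lookarounds also shows that all stacks have polynomial height.

Suppose the lookarounds inside a body can be evaluated by machines of depth $d$. A machine of depth $d$ can then check whether a string of $cn$ bits begins with a successful run of that body. A machine of depth $d+1$ finds the least such string, one bit at a time, and replays it. This evaluates a lookaround with that body. Induction, ending with ${?}(E\,\mathsf{end})$, gives $L(E)\in\mathbf{PH}_{\mathrm{lin}}$.

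*From machines to expressions.* Assume $n\ge2$. A *command* is an expression that, started at position 0, has exactly one outcome, also at position 0.

Represent bits on a stack $x$ by the values $\epsilon$ and $w$. At position 0, the commands $(\epsilon)_x$ and $\mathrm{Set}(x)$ push 0 and 1, respectively. The assertion $\mathrm{At}(x)$ checks that the top bit is 1. The command ${?}(\mathsf{pop}_x+\epsilon)$ pops if possible. Each variable thus behaves as a bit stack with infinitely many zeros at the bottom.

Concatenation composes commands. If $B$ is an assertion that changes nothing, then $BC+{!}(B)D$ is a conditional command. By Lemma 1,

$$
{?}\bigl((\Sigma\ \mathrm{Home}(C))^*\,\mathsf{end}\bigr)
$$

executes $C$ exactly $n$ times. Nesting this construction gives $n^j$ executions for any fixed $j$. Replacing its loop body by $\sum_\sigma\sigma\,\mathrm{Home}(C_\sigma)$, where $C_\sigma$ pushes a code of $\sigma$, loads the input onto a stack.

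Represent each tape by two stacks, code the blank by zeros, and keep the state on another stack. An ordinary machine step is then a finite combination of conditionals, pushes and pops. Letting halted machines idle, we can simulate any polynomial number of steps.

For a query, assume inductively that a command $C'$ simulates $M'$. It uses its own work stacks and reads $y$ and $z$ from designated stacks. Let the assertion $B'$ check that it has accepted, and let $Z_0,Z_1$ push a bit of $z$. Put

$$
G=\Bigl(\Sigma\,\bigl(\mathrm{Home}(Z_0)+\mathrm{Home}(Z_1)\bigr)^c\Bigr)^*\ \mathsf{end}\ \mathrm{Home}(C'B').
$$

The choices between $Z_0$ and $Z_1$ lie outside these lookarounds, so backtracking offers every $z\in\{0,1\}^{cn}$. Therefore ${!}(G)$ succeeds exactly when the answer is no, and it leaves all stacks unchanged. A conditional on ${!}(G)$ implements the query. Induction on the depth completes the simulation. ∎

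The classification also determines when expressions can be ported between dialects.

**Corollary 16.** We have $\mathrm{ES}\subsetneq\mathrm{NET}^0\subseteq\mathrm{PCRE}\subseteq\mathrm{NET}$. Moreover:

- Every PCRE expression has an equivalent NET⁰ expression if and only if $\mathbf{NLOG}=\mathbf P$.
- Every NET expression has an equivalent PCRE expression if and only if $\mathbf P=\mathbf{NP}$.

*Proof.* Combine Theorems 5, 11, 12 and 15 with Corollary 14. For the last claim, $\mathbf P=\mathbf{NP}$ implies $\mathbf{PH}=\mathbf P$, while SAT belongs to $\mathbf{PH}_{\mathrm{lin}}$. ∎

## 9 Future Work and Conclusion

Uezato's characterization survives atomic lookarounds and the empty-loop check when captures persist and lookbehind is unbounded. Resetting captures at each iteration gives a strictly smaller class. Recursion gives exactly P, and capture stacks reach every level of the polynomial hierarchy. For Perl-compatible expressions, no improvement in engine design can give a matching time whose exponent is independent of the expression.

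We have not characterized two nearby dialects. The first has Perl loops and lookaheads, but neither recursion nor unbounded lookbehind. Lemma 10 places it in NLOG. Our converse does not apply, because its loops lose access to the beginning of the input as they advance. The second is PCRE with a stricter guard that forbids re-entry at the position of *any* active call of the same procedure. This bounds the recursion depth by $O(n)$, whereas Lemma 3 uses polynomial depth.

It would also be useful to verify the constructions against a mechanized engine semantics, as [5] does for JavaScript matching.
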